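\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Stochastic Dirac-Klein-Gordon system with large data]{Large global solutions of a conservative stochastic Dirac-Klein-Gordon system in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac-Klein-Gordon system is charge critical in three space dimensions, and it is not known whether its large solutions are global. We prove that they are, with probability one, once the spinor is transported by an arbitrarily small, spatially constant noise. The perturbed system conserves charge and comes from an action. The driving path can be a fractional Brownian motion of any Hurst index $H<1$, and it can even be Lipschitz up to a power of a logarithm. We obtain global well-posedness for all data in the critical space $L^2\times H^{1/2}\times H^{-1/2}$, and smooth solutions stay smooth. No symmetry is assumed, the masses are arbitrary, and homogeneous multiplicative noise is allowed in both equations. The same conclusions hold in the supercritical dimensions $d\ge4$ when $H<1/(d-2)$.
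\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic Dirac-Klein-Gordon system
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
\bigl(-i\partial_t-i\alpha\cdot\nabla-i\dot w\cdot\nabla+M\beta\bigr)\psi&=\phi\beta\psi+\beta\psi\,\mathfrak K_1\dot W,\\
\bigl(\partial_t^2-\Delta+m^2\bigr)\phi&=\psi^*\beta\psi+\phi\,\mathfrak K_2\dot W
\end{aligned}
\right.
\end{equation}
for $t\ge0$ and $x\in\R^d$, $d\ge3$, with non-random data in the charge class,
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)(0)=(\psi_0,\phi_0,\phi_1)\in L^2\times H^{1/2}\times H^{-1/2}.
\end{equation}
Here $\psi(t,x)\in\C^n$, $\phi(t,x)\in\R$ and $M,m\ge0$. The Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ anticommute and have square $I$. The process $W$ is a cylindrical Wiener process on $L^2(\R^d,\R)$, and $\mathfrak K_j$ is convolution with a real kernel $\mathfrak k_j\in L^2$, which may vanish. Finally, $w$ is a continuous $\R^d$-valued process with $w(0)=0$. For $d=1$ and $w=0$, with Stratonovich products, \eqref{DKG} is the model of Dinvay and Selberg \cite{DS}, who proved global existence for $\psi_0\in L^2$ and $\phi_0\in H^r$, $1/4<r<1/2$.

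The term $\dot w\cdot\nabla\psi$ is defined by the ordinary chain rule. We set
\[
\tau_tf=f(\cdot+w(t)),\qquad \Lambda=\langle D\rangle^{-1/2},\qquad
u=\tau_t\psi,\qquad v=\Lambda^{-1}\phi+i\Lambda\partial_t\phi,
\]
where $\langle D\rangle=(1-\Delta)^{1/2}$. Then $\phi=\Lambda\re v$ and $\partial_t\phi=\Lambda^{-1}\im v$, and \eqref{data} says that $u(0)$ and $v(0)$ are in $L^2$. If $w$ is independent of $W$, the It\^o form of \eqref{DKG} is
\begin{equation}\label{Ito}
\left\{
\begin{aligned}
du&=\bigl(-\alpha\cdot\nabla u-iM\beta u-\tfrac12\norm{\mathfrak k_1}_{L^2}^2u+i(\tau_t\phi)\beta u\bigr)dt+i\beta u\,\tau_t\mathfrak K_1\,dW,\\
dv&=\bigl(-i\langle D\rangle v+i(1-m^2)\Lambda\phi+i\Lambda\tau_t^{-1}(u^*\beta u)\bigr)dt+i\Lambda(\phi\,\mathfrak K_2\,dW).
\end{aligned}
\right.
\end{equation}
We take \eqref{Ito} as the meaning of \eqref{DKG}.

We prove that \eqref{Ito} is globally well posed for all data \eqref{data}, and that it propagates smoothness, under a local nondeterminism condition on $w$. In three dimensions the condition holds for $w=\varepsilon B^H$, where $\varepsilon>0$ is arbitrary and $B^H$ is a fractional Brownian motion of any index $H\in(0,1)$. It also holds for a Gaussian process with modulus of continuity $h\log^{12}(1/h)$.

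Without noise, conservation of the charge $\int|\psi|^2dx$ yields global solutions for $d=1$ \cite{Chadam,Bournaveas} and $d=2$ \cite{GP}, where the charge is subcritical. For $d=3$ it is critical. D'Ancona, Foschi and Selberg \cite{DFS} found the full null structure and proved local well-posedness for data that are an arbitrarily small amount smoother than \eqref{data}. Global results are available for small data \cite{BH,Wang,CH1}, for data satisfying or close to a Majorana condition \cite{CG,CH2}, and for a small spinor coupled to a large scalar field \cite{CDLZ}. Conditional results for large data are given in \cite{CH3}. The recent account in \cite{Borges} lists as open both large data regularity and local well-posedness in the space \eqref{data}.

Several kinds of noise are known to improve the large data theory of dispersive equations. Strong non-conservative noise gives global solutions with high probability for Schr\"odinger equations \cite{BRZ} and for the Zakharov system \cite{HRSZ,SZZ}. Random modulation of the dispersion conserves mass and gives global solutions of the mass critical quintic Schr\"odinger equation \cite{DT,ChG}; see \cite{CGLLO} for later work on modulated equations. The smoothing effect of a random translation goes back, for transport equations, to \cite{FGP}. It was studied systematically in \cite{CaG} and applied to a shifted potential in the parabolic Anderson model in \cite{Bechtold}. We know of no earlier global result for unrestricted data for a Dirac-Klein-Gordon system in dimension $d\ge3$, with or without noise.

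In \eqref{Ito} the translated potential is one of the unknowns, and no conserved quantity controls it. We evaluate both fields a short time in the past and condition on that earlier time. This device comes from stochastic sewing \cite{Le}, in particular from its shifted versions \cite{Gerencser,MP}. We combine it with a null form estimate of Klainerman-Machedon type \cite{KM}, transferred to general functions through piecewise free waves as in the theory of $U^2$ spaces \cite{HHK}. The point that makes the theory global is that in every nonlinear term of the a priori estimate one factor is measured by the charge alone. The estimate is therefore linear in the unknown norms, and its constant is small at high frequency.

The transport term has the two structural features required of the noise in \cite{DS}. It preserves the charge, and it is variational: \eqref{DKG} is the Euler-Lagrange system of
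\begin{multline*}
\mathcal L=\psi^*(i\partial_t+i\alpha\cdot\nabla-M\beta)\psi
+\tfrac12\bigl((\partial_t\phi)^2-|\nabla\phi|^2-m^2\phi^2\bigr)+\phi\psi^*\beta\psi\\
+\psi^*\beta\psi\,\mathfrak K_1\dot W+\tfrac12\phi^2\,\mathfrak K_2\dot W+i\psi^*\dot w\cdot\nabla\psi .
\end{multline*}
On a free spinor the last term acts as a rigid translation. It thus changes no Lebesgue or Sobolev norm and adds no dispersion. It does, however, break Lorentz invariance, and it is essential to the proof. Our condition on $w$ fails for Lipschitz paths, so the case $w=0$, and with it the deterministic problem, is not settled here.

Section \ref{Prelim} introduces the function spaces and the condition on $w$. The theorems and the key estimate are stated in Section \ref{Main}, and the key estimate is proved in Sections \ref{Random} and \ref{Bilinear}. Section \ref{Charge} derives the a priori bound from charge conservation, and Section \ref{Global} completes the proofs of the theorems. The properties of our Bourgain-type norm are verified in Section \ref{Norm}.

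\section{Preliminaries}\label{Prelim}

\subsection{Notation}

We work on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the usual conditions. The process $W$ is a Wiener process for this filtration and $w$ is adapted. Their independence is not used. For standard facts on stochastic equations in Hilbert spaces we refer to \cite{DZ}.

We write $z=(u,v)\in L^2(\R^d,\C^n)\times L^2(\R^d,\C)$ and identify $u$ with $(u,0)$ and $v$ with $(0,v)$. The norm of this space is $\norm{\cdot}$, and $\langle\cdot,\cdot\rangle$ is the real part of its inner product. The Hilbert-Schmidt norm is $\norm{\cdot}_{\mathrm{HS}}$. With the unitary group
\[
S(t)z=\bigl(e^{-t\alpha\cdot\nabla}u,\ e^{-it\langle D\rangle}v\bigr)
\]
we put
\[
\mathcal IF(t)=\int_0^tS(t-s)F(s)\,ds,\qquad \mathcal J\Phi(t)=\int_0^tS(t-s)\Phi(s)\,dW(s).
\]

The letters $N$ and $K$ denote dyadic integers. The Littlewood-Paley operators $P_N$ have smooth, real, radial symbols, supported in $|\xi|\le2$ for $N=1$ and in $N/2\le|\xi|\le2N$ otherwise, and $\sum_NP_N=I$. We set $\ell_N=1+\log_2N$, so that
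\begin{equation}\label{tail}
\sum_{N>N_0}\ell_N^{-2}\le\ell_{N_0}^{-1}.
\end{equation}

Throughout, $T_0$ is an arbitrary positive integer and $0\le T\le T_0$. Mixed norms $L^pL^q$ are taken over $(0,T)\times\R^d$. Constants $C$, and those implicit in $\lesssim$, may depend on $T_0$ and on the parameters of the system, but not on $T$, $N$, $K$ or the data. Further dependence is shown by subscripts.

\subsection{Function spaces}

For a bounded measurable function $z\colon[0,T]\to L^2$ and $h>0$, define the \emph{delayed function}
\[
z^h(t)=S(h)z(t-h)\quad\text{for }t\ge h,\qquad z^h(t)=0\quad\text{for }t<h.
\]
Set
\[
|z|_T=\sup_{0\le t\le T}\norm{z(t)},\qquad a_j(z)=2^{j/2}\norm{z-z^{2^{-j}}}_{L^2L^2},
\]
and let $X_T$ be the Banach space with norm
\begin{equation}\label{X}
\norm{z}_{X_T}^2=|z|_T^2+\sum_{j\ge0}\frac{a_j(z)^2}{(1+j)^2}.
\end{equation}
The sum is a logarithmically weakened form of the Bourgain norm $X^{0,1/2}$. As in \cite{BD,DS}, it is written with time differences, so that it depends only on the past. We abbreviate
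\[
b_T(u,u')=\norm{u}_{X_T}|u'|_T+|u|_T\norm{u'}_{X_T}.
\]

Let $\mathcal X$ be the class of adapted processes whose paths are almost surely in $C([0,\infty),L^2)$ and in every $X_T$. For $z\in\mathcal X$ the process $t\mapsto\norm{z}_{X_t}$ is adapted and nondecreasing, and it is continuous by dominated convergence. Its hitting times are therefore stopping times.

The following deterministic facts are proved in Section \ref{Norm}.

\begin{lemma}\label{NormLemma}
Let $z\colon[0,T]\to L^2$ be bounded and measurable, and let $h=2^{-j}$, $j\ge0$.
\begin{enumerate}
\item[(a)] We have $\norm{S(\cdot)f}_{X_T}\lesssim\norm f$, $|z^h|_T\le|z|_T$, $\norm{z^h}_{X_T}\le\norm z_{X_T}$ and
\[
\norm{z-z^h}_{L^2L^2}\le(1+j)h^{1/2}\norm z_{X_T}.
\]
\item[(b)] The free continuation of $z$, equal to $S(t-T)z(T)$ for $t>T$, has $X_{T_0}$ norm at most $C\norm z_{X_T}$.
\item[(c)] There is $y_j\in X_T$ with $|y_j|_T\le2|z|_T$ and $\norm{y_j}_{X_T}\lesssim a_j(z)$ such that, for every $F\in L^1L^2$,
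\[
2^j\int_0^T\langle\mathcal IF-(\mathcal IF)^h,\,z-z^h\rangle\,dt=\int_0^T\langle F,y_j\rangle\,dt.
\]
\item[(d)] For $F\in L^1L^2$,
\[
\norm{\mathcal IF}_{X_T}\lesssim\sup_{\norm y_{X_T}\le1}\Bigl|\int_0^T\langle F,y\rangle\,dt\Bigr|\le\norm F_{L^1L^2}.
\]
\end{enumerate}
The same statements hold for spinor and scalar functions separately.
\end{lemma}

\subsection{The random translation}

\begin{definition}
A continuous adapted process $w$ with $w(0)=0$ is \emph{admissible} if there is $\rho\ge3$ such that
\begin{equation}\label{adm}
\bigl|\E\bigl(e^{i\xi\cdot w(t)}\mid\mathcal F_s\bigr)\bigr|\le|\xi|^{-d/2}\quad\text{almost surely}
\end{equation}
whenever $|\xi|\ge\rho$, $s\ge0$ and $t-s\ge|\xi|^{2-d}(\log|\xi|)^{-10}$.
\end{definition}

In the next lemma $B$ is a two-sided Brownian motion in $\R^d$, independent of $W$, and the filtration is generated by $W$ and the past increments of $B$.

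\begin{lemma}\label{Examples}
Let $\varepsilon>0$, and let $w_0$ be a continuous deterministic path with $w_0(0)=0$. Then $w=w_0+\varepsilon Y$ is admissible in each of the following cases.
\begin{enumerate}
\item[(a)] $Y=B^H$ is the fractional Brownian motion obtained from $B$ by the Mandelbrot-Van Ness formula, and $0<H<1/(d-2)$.
\item[(b)] $d=3$ and $Y(t)=\int_0^t\kappa(t-r)\,dB(r)$, where $\kappa(r)=r^{1/2}\log^{11}(e+1/r)$.
\end{enumerate}
In case \textup{(b)}, almost surely $|Y(t+h)-Y(t)|=O(h\log^{12}(1/h))$ as $h\searrow0$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
In both cases $Y(t)$ is the sum of an $\mathcal F_s$-measurable variable and $\int_s^t\kappa(t-r)\,dB(r)$, with $\kappa(r)=c_Hr^{H-1/2}$ in case (a). The left side of \eqref{adm} therefore equals
\[
\exp\Bigl(-\tfrac12\varepsilon^2|\xi|^2\int_0^{t-s}\kappa^2\,dr\Bigr).
\]
In the stated range of $t-s$, the quantity $|\xi|^2\int_0^{t-s}\kappa^2dr$ is at least $c|\xi|^{2-2H(d-2)}(\log|\xi|)^{-20H}$ in case (a), and at least $\frac12\log^2|\xi|$ in case (b). Both grow faster than $\log|\xi|$, so \eqref{adm} holds if $\rho$ is large.

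In case (b), $|\kappa'(r)|\lesssim r^{-1/2}\log^{11}(e+1/r)$. Hence, for $t\le T_0$ and $h\le1/2$,
\[
\E|Y(t+h)-Y(t)|^2\lesssim\int_0^{2h}\kappa^2\,dr+h^2\int_h^{T_0}\log^{22}(e+1/r)\,\frac{dr}r\lesssim h^2\log^{23}(1/h).
\]
Dudley's modulus of continuity theorem for Gaussian processes multiplies the standard deviation by $\log^{1/2}(1/h)$, which gives the last claim.
\end{proof}

Given an admissible $w$, fix a dyadic $N_*\ge2\rho$. For $N\ge N_*$, let $\delta_N$ be the smallest number of the form $2^{-j}$ that is at least $(N/2)^{2-d}(\log(N/2))^{-10}$. Then \eqref{adm} holds with $t-s=\delta_N$ on the frequency support of $P_N$, and
\begin{equation}\label{delta}
\delta_N^{1/2}N^{(d-2)/2}\lesssim\ell_N^{-5},\qquad
\norm{z-z^{\delta_N}}_{L^2L^2}\lesssim\ell_N\delta_N^{1/2}\norm z_{X_T}.
\end{equation}
The second bound follows from Lemma \ref{NormLemma}(a).

\section{Main results}\label{Main}

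For $z=(u,v)$ and $z'=(u',v')$, introduce the real bilinear maps
\[
\mathcal D(v,u')=i(\tau_t\Lambda\re v)\beta u',\qquad
\mathcal Q(u,u')=i\tau_t^{-1}\Lambda\re(u^*\beta u'),
\]
and $\mathcal N(z,z')=(\mathcal D(v,u'),\mathcal Q(u,u'))$. Their dependence on $t$ and $\omega$ is suppressed. The linear terms of \eqref{Ito} are
\begin{align*}
Lz&=\bigl(-iM\beta u-\tfrac12\norm{\mathfrak k_1}^2u,\ i(1-m^2)\Lambda^2\re v\bigr),\\
G(z)f&=\bigl(i\beta u\,\tau_t\mathfrak K_1f,\ i\Lambda[(\Lambda\re v)\mathfrak K_2f]\bigr).
\end{align*}
The mild form of \eqref{Ito} with data $z_0=(u_0,v_0)$ is
\begin{equation}\label{mild}
z=S(\cdot)z_0+\mathcal I\bigl(Lz+\mathcal N(z,z)\bigr)+\mathcal JG(z).
\end{equation}

Every term makes sense for $z\in\mathcal X$. Since $L^1\subset H^{-d}$, the map $\mathcal N$ is bounded from $L^2\times L^2$ to $H^{-d}$, and $\mathcal I\mathcal N(z,z)$ is a Bochner integral in $H^{-d}$. For an orthonormal basis $\{e_k\}$ of $L^2(\R^d,\R)$, Parseval's identity gives $\sum_k|\mathfrak K_je_k(x)|^2=\norm{\mathfrak k_j}^2$ for all $x$. Thus
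\begin{equation}\label{linear}
\norm{Lz}+\norm{G(z)}_{\mathrm{HS}}\lesssim\norm z .
\end{equation}

\begin{theorem}[Global well-posedness]\label{GWP}
Let $d\ge3$, $M,m\ge0$ and $\mathfrak k_1,\mathfrak k_2\in L^2(\R^d,\R)$, and let $w$ be admissible. For all data \eqref{data}, equation \eqref{mild} has a solution $z\in\mathcal X$, unique up to indistinguishability. In particular, almost surely,
\[
(\psi,\phi,\partial_t\phi)\in C\bigl([0,\infty),L^2\times H^{1/2}\times H^{-1/2}\bigr).
\]
Almost surely $\norm{\psi(t)}=\norm{\psi_0}$ for all $t\ge0$. If $\norm{\psi_0}\le q$, then for every $T>0$
\begin{equation}\label{moment}
\E\norm z_{X_T}^2\le C_{T,q}\bigl(1+\norm{v_0}^2\bigr).
\end{equation}
If a sequence of data converges in the space \eqref{data}, then the solutions converge in probability in every $X_T$.
\end{theorem}

\begin{theorem}[Global regularity]\label{Reg}
Assume in addition that $k>d/2$ is an integer, that $\mathfrak k_1,\mathfrak k_2\in H^k$, and that the data belong to $H^k\times H^{k+1/2}\times H^{k-1/2}$. Then, almost surely,
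\[
(\psi,\phi,\partial_t\phi)\in C\bigl([0,\infty),H^k\times H^{k+1/2}\times H^{k-1/2}\bigr).
\]
\end{theorem}

The exceptional null set may depend on the data.

The theorems have a deterministic consequence. If $\mathfrak k_1=\mathfrak k_2=0$ and $k>d/2$, then for any continuous path $w$ and any $z_0\in H^k$ the contraction principle gives a maximal $H^k$ solution of \eqref{mild}. Let $T^*(w,z_0)$ be its lifespan. Let $c^\theta$ be the closure in $C^\theta_{\mathrm{loc}}([0,\infty),\R^d)$ of the smooth paths starting at the origin.

\begin{corollary}\label{Generic}
Let $\mathfrak k_1=\mathfrak k_2=0$, let $k>d/2$ be an integer, and let $0<\theta<1/(d-2)$. For each $z_0\in H^k$, the paths $w$ with $T^*(w,z_0)=\infty$ form a dense $G_\delta$ subset of $c^\theta$. For a residual set of $w\in c^\theta$, the data with $T^*(w,z_0)=\infty$ form a dense $G_\delta$ subset of $H^k$.
\end{corollary}

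All three results rest on one estimate. A superscript $N$ on $\mathcal D$, $\mathcal Q$ or $\mathcal N$ means that $\Lambda$ is replaced by $\Lambda P_N$. A superscript $\le K$ denotes the sum over $N\le K$, and $\mathcal N^{\le\infty}=\mathcal N$. The maps $\mathcal N^{\le K}\colon L^2\times L^2\to H^{-d}$ are uniformly bounded and converge pointwise to $\mathcal N$. For finite $K$, Bernstein's inequality gives
\begin{equation}\label{low}
\norm{\mathcal D^{\le K}(v,u)}\le C_K\norm v\norm u,\qquad
\norm{\mathcal Q^{\le K}(u,u')}\le C_K\norm u\norm{u'}.
\end{equation}
For high frequencies we have the following.

\begin{proposition}\label{Key}
Let $w$ be admissible, $N\ge N_*$ and $\delta=\delta_N$. For spinor processes $u,u'\in\mathcal X$ and a scalar process $v\in\mathcal X$,
\begin{align}
\E\norm{\mathcal I\mathcal Q^N(u,u')}_{X_T}^2&\lesssim\ell_N^{-4}\,\E\,b_T(u,u')^2,\label{keyQ}\\
\E\norm{\mathcal I\mathcal D^N(v^\delta,u^\delta)}_{X_T}^2&\lesssim\ell_N^{-4}\,\E\bigl(\norm v_{X_T}^2|u|_T^2\bigr).\label{keyD}
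\end{align}
Moreover, the remainder $R_N=\mathcal D^N(v,u)-\mathcal D^N(v^\delta,u^\delta)$ satisfies, pathwise and for every spinor function $y\in X_T$,
\begin{equation}\label{keyR}
\Bigl|\int_0^T\langle R_N,y\rangle\,dt\Bigr|\lesssim\ell_N^{-2}\norm v_{X_T}\,b_T(u,y).
\end{equation}
\end{proposition}

In $\mathcal D^N(v^\delta,u^\delta)$ the fields are delayed, but the translation $\tau_t$ is not. By \eqref{adm} this term decorrelates in time $\delta$, so its time integral gains a factor $\delta^{1/2}$. The same factor is gained in the remainder, by \eqref{delta}. The dispersive estimates cost $N^{(d-2)/2}$ and some logarithms. For $d=3$ it therefore suffices that $\delta_N$ be slightly shorter than $1/N$, the time in which a wave travels one wavelength.

\section{Bounds for random integrals}\label{Random}

\begin{lemma}\label{ItoLemma}
For a progressively measurable, Hilbert-Schmidt valued process $\Phi$,
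\[
\E\norm{\mathcal J\Phi}_{X_T}^2\lesssim\E\int_0^T\norm\Phi_{\mathrm{HS}}^2\,dt,
\]
provided that the right side is finite.
\end{lemma}

\begin{proof}
Doob's inequality for the martingale $S(-t)\mathcal J\Phi(t)$ bounds the supremum. Extend $\Phi$ by zero to $t<0$. With $h=2^{-j}$, the It\^o isometry gives
\[
\E\,a_j(\mathcal J\Phi)^2=\frac1h\int_0^T\!\int_{t-h}^t\E\norm{\Phi(s)}_{\mathrm{HS}}^2\,ds\,dt\le\E\int_0^T\norm\Phi_{\mathrm{HS}}^2\,ds.
\]
Now sum against $(1+j)^{-2}$.
\end{proof}

There is a similar bound for ordinary integrals with short memory.

\begin{lemma}\label{Memory}
Let $\delta>0$. Let $F$ be progressively measurable, with $F(t)=0$ for $t<\delta$ and $\E\norm F_{L^2L^2}^2<\infty$. Set $\bar F(t)=\E(F(t)\mid\mathcal F_{t-\delta})$ for $t\ge\delta$, and $\bar F(t)=0$ otherwise. Then
\[
\E\norm{\mathcal IF}_{X_T}^2\lesssim\delta\,\E\norm F_{L^2L^2}^2+\E\norm{\bar F}_{L^2L^2}^2,
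\]
with a constant independent of $\delta$.
\end{lemma}

\begin{proof}
Choose a progressively measurable version of $\bar F$. Lemma \ref{NormLemma}(d) takes care of $\mathcal I\bar F$. Put $g(t)=S(-t)(F-\bar F)(t)$ on $[0,T]$ and $g=0$ elsewhere. Then $g$ is adapted, $\E\norm{g(t)}^2\le\E\norm{F(t)}^2$, and $\E(g(t)\mid\mathcal F_{t-\delta})=0$ for $t\ge\delta$. Hence $\E\langle g(s),g(t)\rangle=0$ if $|t-s|\ge\delta$. It follows that for every interval $I$
\begin{equation}\label{orth}
\E\Bigl\lVert\int_Ig\,dt\Bigr\rVert^2\le2\delta\int_I\E\norm g^2\,dt.
\end{equation}
As in the previous proof, this gives $\E\,a_j(\mathcal I(F-\bar F))^2\le2\delta\,\E\norm F_{L^2L^2}^2$ for all $j$.

For the supremum, let $Y_k=\int_{k\delta}^{(k+1)\delta}g\,dt$, $k\ge1$. This variable is $\mathcal F_{(k+1)\delta}$-measurable, and $\E(Y_k\mid\mathcal F_{(k-1)\delta})=0$. So the $Y_k$ with $k$ even are martingale differences, as are those with $k$ odd. The integral $\int_0^tg\,ds$ is a partial sum of the $Y_k$ plus a term of norm at most $\delta^{1/2}\norm g_{L^2L^2}$. Doob's inequality and \eqref{orth} finish the proof.
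\end{proof}

\section{Bilinear bounds}\label{Bilinear}

We begin with two estimates for free waves. The first is the endpoint Strichartz estimate with its logarithmic loss. The second is a null form estimate in the spirit of \cite{KM,DFS}.

\begin{lemma}\label{Free}
For a scalar $g\in L^2$ and spinors $f,f'\in L^2$,
\begin{align}
\norm{\Lambda P_NS(t)g}_{L^2L^\infty}&\lesssim N^{(d-2)/2}\ell_N^{1/2}\norm g,\label{Str}\\
\norm{\Lambda P_N\bigl((S(t)f)^*\beta S(t)f'\bigr)}_{L^2L^2}&\lesssim N^{(d-2)/2}\norm f\norm{f'}.\label{null}
\end{align}
\end{lemma}

\begin{proof}
By the standard dispersive estimate, and since $d\ge3$, the kernel of $(\Lambda P_N)^2e^{-it\langle D\rangle}$ is bounded by $CN^{d-1}(1+N|t|)^{-1}$ for $|t|\le T_0$. The integral of this bound over $|t|\le T_0$ is at most $CN^{d-2}\ell_N$. Young's inequality and the $TT^*$ argument give \eqref{Str}.

For a unit vector $e$ let $\Pi(e)=\frac12(I+\alpha\cdot e)$. These are orthogonal projections, with $\Pi(e)\beta=\beta\Pi(-e)$ and $\Pi(-e)\Pi(e)=0$. Therefore
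\begin{equation}\label{angle}
|\Pi(e)\beta\Pi(e')|=|\beta\Pi(-e)(\Pi(e')-\Pi(e))|\le|e-e'|.
\end{equation}
The symbol of $e^{-t\alpha\cdot\nabla}$ is $\sum_{s=\pm1}e^{-ist|\eta|}\Pi(s\eta/|\eta|)$. Partition $\R^d$ into cubes $c$ of side $N$, and fix $\xi$ with $0<|\xi|\le2N$. Up to a constant, the spatial Fourier transform of $(S(t)f)^*\beta S(t)f'$ at $\xi$ is the sum, over $c$ and over signs $s,s'$, of
\[
J_c(t,\xi)=\int_ce^{it\Theta(\eta)}p(\eta)\,d\eta,\qquad\Theta(\eta)=s|\eta|-s'|\eta+\xi|.
\]
By \eqref{angle}, the amplitude satisfies
\[
|p(\eta)|\le|\nabla\Theta(\eta)|\,|\widehat f(\eta)|\,|\widehat{f'}(\eta+\xi)|.
\]

For almost every $\lambda$, the set $\{\Theta=\lambda\}$ is empty, an ellipsoid, or one sheet of a two-sheeted hyperboloid. It bounds a convex set, so its area inside $c$ is at most $2dN^{d-1}$. Also $0<|\nabla\Theta|\le2$ almost everywhere. The coarea formula, Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality now give
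\begin{align*}
\int_\R|J_c|^2\,dt
&\le2\pi\int_\R\Bigl(\int_{c\cap\{\Theta=\lambda\}}|\widehat f(\eta)|\,|\widehat{f'}(\eta+\xi)|\,d\mathcal H^{d-1}\Bigr)^2d\lambda\\
&\lesssim N^{d-1}\int_c|\widehat f(\eta)|^2|\widehat{f'}(\eta+\xi)|^2\,d\eta.
\end{align*}
Thus the $L^2$ norm of $J_c$ over $\R\times\{|\xi|\le2N\}$ is at most
\[
CN^{(d-1)/2}\norm{\widehat f}_{L^2(c)}\norm{\widehat{f'}}_{L^2(5c)},
\]
where $5c$ is the concentric cube of side $5N$. Sum over $c$ by Cauchy-Schwarz. The multiplier $\Lambda P_N$ contributes a factor $CN^{-1/2}$, and \eqref{null} follows.
\end{proof}

Next we transfer these bounds to $X_T$. In the bilinear bound only one factor at a time needs the full norm.

\begin{lemma}\label{Transfer}
For a scalar function $v\in X_T$ and spinor functions $u,u'\in X_T$,
\begin{align}
\norm{\Lambda P_Nv}_{L^2L^\infty}&\lesssim N^{(d-2)/2}\ell_N^2\norm v_{X_T},\label{StrX}\\
\norm{\Lambda P_N(u^*\beta u')}_{L^2L^2}&\lesssim N^{(d-2)/2}\ell_N^2\,b_T(u,u').\label{nullX}
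\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{NormLemma}(b) we may take $T=T_0$, an integer. Write $\tilde z(t)=S(-t)z(t)$. On each dyadic interval $I$ of length $2^{-j}$ define
\[
E_jz(t)=S(t)\,2^j\int_I\tilde z(s)\,ds.
\]
Then $E_jz$ is a free wave on each such interval, $|E_jz|_T\le|z|_T$, and $E_jz\to z$ in $L^2L^2$. Set $E_{-1}=0$ and $z_j=E_jz-E_{j-1}z$. Write $z_j(t)=S(t)f_I$ on $I$, and put
\[
c_j(z)=\Bigl(\sum_{|I|=2^{-j}}\norm{f_I}^2\Bigr)^{1/2}=2^{j/2}\norm{z_j}_{L^2L^2}.
\]
Clearly $c_0(z)\lesssim|z|_T$. For $j\ge1$, let $I^-$ and $I^+$ be the left and right halves of a dyadic interval of length $2^{1-j}$. Then $f_{I^\pm}$ is $\pm\frac12$ times the mean of $\tilde z(s)-\tilde z(s-2^{-j})$ over $I^+$. Hence $c_j(z)\le a_j(z)$. With $\gamma_j=\min(1,N2^{-j})^{1/2}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{Haar}
\sum_j\gamma_jc_j(z)\lesssim\Bigl(\sum_j(1+j)^2\gamma_j^2\Bigr)^{1/2}\norm z_{X_T}\lesssim\ell_N^{3/2}\norm z_{X_T}.
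\end{equation}

Applying \eqref{Str} on each $I$ and summing squares, we bound $\norm{\Lambda P_Nv_j}_{L^2L^\infty}$ by $CN^{(d-2)/2}\ell_N^{1/2}c_j(v)$. Bernstein's inequality gives the alternative bound $CN^{(d-1)/2}2^{-j/2}c_j(v)$. The smaller of the two is at most $CN^{(d-2)/2}\ell_N^{1/2}\gamma_jc_j(v)$, so \eqref{Haar} yields \eqref{StrX}.

For \eqref{nullX} we use the telescoping sum
\[
u^*\beta u'=\sum_{j\ge0}\bigl(u_j^*\beta E_ju'+(E_{j-1}u)^*\beta u_j'\bigr),
\]
which converges in $L^2L^1$. All factors in the $j$th term are free waves on the dyadic intervals of length $2^{-j}$. Using either \eqref{null} on each interval or Bernstein's inequality from $L^1$ to $L^2$, we find
\[
\norm{\Lambda P_N(u_j^*\beta E_ju')}_{L^2L^2}\lesssim N^{(d-2)/2}\gamma_jc_j(u)|u'|_T.
\]
The other product obeys the same bound with $u$ and $u'$ interchanged. Now sum using \eqref{Haar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
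In proving \eqref{keyQ} and \eqref{keyD} we may assume that their right sides are finite.

\emph{The delayed terms.} Let $F_1=\mathcal D^N(v^\delta,u^\delta)$ and $F_2=\mathcal Q^N(u^\delta,(u')^\delta)$. Both vanish for $t<\delta$. By Lemma \ref{Transfer}, Lemma \ref{NormLemma}(a) and \eqref{delta},
\begin{equation}\label{size}
\delta^{1/2}\norm{F_1}_{L^2L^2}\lesssim\ell_N^{-3}\norm v_{X_T}|u|_T,\qquad
\delta^{1/2}\norm{F_2}_{L^2L^2}\lesssim\ell_N^{-3}b_T(u,u').
\end{equation}
Fix $t\ge\delta$. The delayed fields at time $t$ are $\mathcal F_{t-\delta}$-measurable. So conditioning $F_1(t)$ or $F_2(t)$ on $\mathcal F_{t-\delta}$ amounts to averaging $\tau_t^{\pm1}$ over the regular conditional law of $w(t)$. This replaces $\tau_t^{\pm1}$ by the Fourier multiplier $\chi(\pm\xi)$, where $\chi$ is the characteristic function of that law. Since $\chi$ is continuous, \eqref{adm} shows that almost surely $|\chi|\lesssim N^{-d/2}$ on the whole frequency support of $P_N$. Bernstein's inequality costs $N^{d/2}$ and $\Lambda$ gains $N^{-1/2}$. Therefore
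\[
\norm{\bar F_1(t)}\lesssim N^{-1/2}|v|_T|u|_T,\qquad
\norm{\bar F_2(t)}\lesssim N^{-1/2}|u|_T|u'|_T.
\]
Together with \eqref{size} and Lemma \ref{Memory}, this proves \eqref{keyD}. It also proves \eqref{keyQ} with $F_2$ in place of $\mathcal Q^N(u,u')$.

\emph{The remainder in the Klein-Gordon equation.} We have
\[
\mathcal Q^N(u,u')-F_2=\mathcal Q^N(u-u^\delta,u')+\mathcal Q^N(u^\delta,u'-(u')^\delta).
\]
Pair this with a scalar function $y\in X_T$, integrate in time, and move $\Lambda P_N$ onto $y$. Translations preserve the $L^\infty$ norm. By \eqref{StrX} and \eqref{delta}, the result is bounded by
\begin{multline*}
\norm{\Lambda P_Ny}_{L^2L^\infty}\bigl(\norm{u-u^\delta}_{L^2L^2}|u'|_T+|u|_T\norm{u'-(u')^\delta}_{L^2L^2}\bigr)\\
\lesssim N^{(d-2)/2}\ell_N^3\delta^{1/2}\norm y_{X_T}b_T(u,u')\lesssim\ell_N^{-2}\norm y_{X_T}b_T(u,u').
\end{multline*}
Lemma \ref{NormLemma}(d) completes the proof of \eqref{keyQ}.

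\emph{The remainder in the Dirac equation.} Here $R_N=\mathcal D^N(v-v^\delta,u)+\mathcal D^N(v^\delta,u-u^\delta)$. Thus
\begin{multline*}
\Bigl|\int_0^T\langle R_N,y\rangle\,dt\Bigr|\le\norm{v-v^\delta}_{L^2L^2}\norm{\Lambda P_N(y^*\beta u)}_{L^2L^2}\\
+\norm{\Lambda P_Nv^\delta}_{L^2L^\infty}\norm{u-u^\delta}_{L^2L^2}|y|_T.
\end{multline*}
Lemma \ref{Transfer} and \eqref{delta} give \eqref{keyR}.
\end{proof}

For differences and derivatives of solutions, a cruder consequence is enough.

\begin{corollary}\label{High}
Let $N_*\le N_0\le K\le\infty$ with $N_0$ finite, and let $\sigma\le T_0$ be a stopping time. For $z,z'\in\mathcal X$,
\[
\E\norm{\mathcal I(\mathcal N^{\le K}-\mathcal N^{\le N_0})(z,z')}_{X_\sigma}^2\lesssim\ell_{N_0}^{-2}\,\E\bigl(\norm z_{X_\sigma}^2\norm{z'}_{X_\sigma}^2\bigr).
\]
\end{corollary}

\begin{proof}
Replace $z$ and $z'$ by their free continuations after time $\sigma$. These are continuous and adapted, and the left side is unchanged. By Proposition \ref{Key} with $T=T_0$ and Lemma \ref{NormLemma}(b),(d),
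\[
\E\norm{\mathcal I\mathcal N^N(z,z')}_{X_{T_0}}^2\lesssim\ell_N^{-4}\,\E\bigl(\norm z_{X_\sigma}^2\norm{z'}_{X_\sigma}^2\bigr).
\]
Take square roots and sum using \eqref{tail}. For $K=\infty$, the sum of the series is identified by its convergence in $H^{-d}$.
\end{proof}

\section{Charge conservation and the a priori bound}\label{Charge}

For finite $K$, consider the equation with truncated coupling,
\begin{equation}\label{trunc}
z=S(\cdot)z_0+\mathcal I\bigl(Lz+\mathcal N^{\le K}(z,z)\bigr)+\mathcal JG(z).
\end{equation}

\begin{lemma}\label{Truncated}
Equation \eqref{trunc} has a unique global solution $z_K=(u_K,v_K)\in\mathcal X$. Almost surely $\norm{u_K(t)}=\norm{u_0}$ for all $t$, and $\E\norm{z_K}_{X_T}^2<\infty$.
\end{lemma}

\begin{proof}
By \eqref{linear} and \eqref{low}, the coefficients are Lipschitz on bounded subsets of $L^2$, uniformly in $t$ and $\omega$. So there is a unique maximal continuous solution, and it exists as long as its norm stays finite.

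Apply It\^o's formula to $\norm{S(-t)u(t)}^2=\norm{u(t)}^2$. Since $\beta$ is Hermitian, $\langle u,if\beta u\rangle=0$ for every bounded real function $f$. Hence the mass term, the coupling and the martingale term contribute nothing. The remaining drift is $-\norm{\mathfrak k_1}^2\norm u^2$. It cancels the It\^o term
\[
\sum_k\norm{\beta u\,\tau_t\mathfrak K_1e_k}^2=\norm{\mathfrak k_1}^2\norm u^2.
\]
Thus the charge is constant.

Now $v$ solves a linear stochastic equation with forcing bounded by $C_K\norm{u_0}^2$. Gronwall's inequality shows that the solution is global and that $\E|v|_T^2<\infty$. Lemmas \ref{NormLemma} and \ref{ItoLemma} then give $\E\norm{z}_{X_T}^2<\infty$.
\end{proof}

\begin{proposition}\label{Apriori}
If $\norm{u_0}\le q$, then $\E\norm{z_K}_{X_{T_0}}^2\le C_q(1+\norm{v_0}^2)$, uniformly in $K$.
\end{proposition}

\begin{proof}
We drop the index $K$ and set
\[
A(T)=\bigl(\E\norm u_{X_T}^2\bigr)^{1/2},\qquad B(T)=\bigl(\E\norm v_{X_T}^2\bigr)^{1/2}.
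\]
Both are finite by Lemma \ref{Truncated}. Let $N_0\ge N_*$, to be chosen later, and put $\eta=\ell_{N_0}^{-1}$.

In the equation for $v$, use \eqref{low} for the frequencies $N\le N_0$ and \eqref{keyQ} for the others. Since $b_T(u,u)\le2q\norm u_{X_T}$, Lemmas \ref{NormLemma} and \ref{ItoLemma} and \eqref{tail} give
\begin{equation}\label{B}
B(T)\le C\norm{v_0}+C_{N_0}q^2+C\eta qA(T)+C\Bigl(\int_0^TB^2\,dt\Bigr)^{1/2}.
\end{equation}

Write the equation for $u$ as
\[
u=Y+\mathcal IR,\qquad R=\sum_{N_0<N\le K}R_N.
\]
So $Y$ consists of the free wave, the linear and It\^o terms, the coupling at frequencies $N\le\min(N_0,K)$, and the delayed terms $\mathcal I\mathcal D^N(v^{\delta_N},u^{\delta_N})$ with $N_0<N\le K$. By the same two lemmas, \eqref{low} and \eqref{keyD},
\begin{equation}\label{Y}
\bigl(\E\norm Y_{X_T}^2\bigr)^{1/2}\le Cq+C_{N_0}q\int_0^TB\,dt+C\eta qB(T).
\end{equation}

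Estimating $\mathcal IR$ by Lemma \ref{NormLemma}(d) would produce the quadratic term $\norm v_{X_T}\norm u_{X_T}$. We test instead against the increments of $u$ itself. Fix $\omega$, let $h=2^{-j}$, and let $y_j$ be given by Lemma \ref{NormLemma}(c) with $z=u$. Charge conservation gives $|y_j|_T\le2q$, and hence
\[
b_T(u,y_j)\lesssim q\bigl(\norm u_{X_T}+a_j(u)\bigr).
\]
The function $y_j$ is not adapted, but \eqref{keyR} is a pathwise bound. It yields
\begin{align*}
a_j(u)^2&=2^j\int_0^T\langle Y-Y^h,u-u^h\rangle\,dt+\int_0^T\langle R,y_j\rangle\,dt\\
&\le a_j(Y)a_j(u)+C\eta q\norm v_{X_T}\bigl(\norm u_{X_T}+a_j(u)\bigr).
\end{align*}
Multiply by $(1+j)^{-2}$, sum over $j$ using Cauchy-Schwarz, and add the inequality $|u|_T^2\le q\norm u_{X_T}$. After dividing by $\norm u_{X_T}$ we obtain
\[
\norm u_{X_T}\le q+\norm Y_{X_T}+C\eta q\norm v_{X_T}.
\]
With \eqref{Y} this gives
\begin{equation}\label{A}
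A(T)\le Cq+C_{N_0}q\int_0^TB\,dt+C\eta qB(T).
\end{equation}

Choose $N_0$, depending on $q$ but not on $K$ or $T$, so large that $C\eta q\le1/2$ in both \eqref{B} and \eqref{A}. Add the two inequalities and absorb these terms. Then
\[
(A+B)(T)^2\le C_q\Bigl(1+\norm{v_0}^2+\int_0^T(A+B)^2\,dt\Bigr),\qquad 0\le T\le T_0,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Global existence}\label{Global}

\subsection{A linear estimate}

\begin{lemma}\label{Lin}
Let $K\le\infty$, let $z,z',\zeta,f\in\mathcal X$, and let $\sigma\le T_0$ be a stopping time. Suppose that $\norm z_{X_\sigma}\le r$ and $\norm{z'}_{X_\sigma}\le r$ almost surely, and that on $[0,\sigma]$
\begin{equation}\label{lineq}
\zeta=f+\mathcal I\bigl(L\zeta+\mathcal N^{\le K}(z,\zeta)+\mathcal N^{\le K}(\zeta,z')\bigr)+\mathcal JG(\zeta).
\end{equation}
Then $\E\norm\zeta_{X_\sigma}^2\le C_r\,\E\norm f_{X_\sigma}^2$, uniformly in $K$ and $\sigma$.
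\end{lemma}

\begin{proof}
Assume that the right side is finite. We may also assume that
\[
Z(T)=\E\norm\zeta_{X_{\sigma\wedge T}}^2
\]
is finite. Indeed, $\zeta(0)=f(0)$, so we can stop when $\norm\zeta_{X_t}$ reaches a given level, and let that level tend to infinity at the end.

Use Corollary \ref{High} for the frequencies $N>N_0$. Use \eqref{low}, \eqref{linear} and Lemmas \ref{NormLemma}(d) and \ref{ItoLemma} for the other terms. This gives
\[
Z(T)\le C\,\E\norm f_{X_\sigma}^2+Cr^2\ell_{N_0}^{-2}Z(T)+C_{N_0}(1+r^2)\int_0^TZ\,dt.
\]
Choose $N_0$ with $Cr^2\ell_{N_0}^{-2}\le1/2$ and apply Gronwall's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{GWP}}

Let $N_*\le K<K'<\infty$ and $r>2\norm{z_0}$. Define
\[
\sigma=T_0\wedge\inf\{t\colon\norm{z_K}_{X_t}+\norm{z_{K'}}_{X_t}\ge r\}.
\]
By Proposition \ref{Apriori}, $\mathbb P(\sigma<T_0)\le C_{z_0}r^{-2}$. The difference $\zeta=z_{K'}-z_K$ satisfies \eqref{lineq} with $z=z_{K'}$, $z'=z_K$ and
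\[
f=\mathcal I(\mathcal N^{\le K'}-\mathcal N^{\le K})(z_{K'},z_{K'}).
\]
By Corollary \ref{High} and Lemma \ref{Lin}, $\E\norm\zeta_{X_\sigma}^2\le C_r\ell_K^{-2}$. Hence, for $\lambda>0$,
\begin{equation}\label{Cauchy}
\mathbb P\bigl(\norm{z_{K'}-z_K}_{X_{T_0}}>\lambda\bigr)\le C_{z_0}r^{-2}+C_r\lambda^{-2}\ell_K^{-2}.
\end{equation}
Letting first $K\to\infty$ and then $r\to\infty$, we see that $z_K$ is Cauchy in probability in $X_{T_0}$, for every $T_0$. Its limit $z$ belongs to $\mathcal X$.

Along a subsequence the convergence is almost sure, and then $\mathcal N^{\le K}(z_K,z_K)\to\mathcal N(z,z)$ in $L^1((0,T_0),H^{-d})$ by dominated convergence. The It\^o integrals converge in probability by \eqref{linear}. Thus $z$ solves \eqref{mild}. Charge conservation passes to the limit, and \eqref{moment} follows from Proposition \ref{Apriori} and Fatou's lemma.

Now let $z,z'\in\mathcal X$ be any two solutions, with data $z_0$ and $z_0'$. Their difference satisfies \eqref{lineq} with $K=\infty$ and $f=S(\cdot)(z_0-z_0')$. For $r>\norm{z_0}+\norm{z_0'}$, define $\sigma$ as above using $z$ and $z'$. Lemma \ref{Lin} gives
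\[
\E\norm{z-z'}_{X_\sigma}^2\le C_r\norm{z_0-z_0'}^2.
\]
If $z_0=z_0'$, letting $r\to\infty$ proves uniqueness. In general, \eqref{moment} bounds $\mathbb P(\sigma<T_0)$ by a multiple of $r^{-2}$, uniformly for data in a bounded set. Continuous dependence in probability then follows as in \eqref{Cauchy}. \qed

\subsection{Proof of Theorem \ref{Reg}}

For a multi-index $\nu$ with $|\nu|\le k$, let $G^\nu$ be defined like $G$, with the kernels $\partial^\nu\mathfrak k_j$. It obeys \eqref{linear}. By the Leibniz rule, $G$ is bounded from $H^k$ into the Hilbert-Schmidt operators from $L^2$ to $H^k$. For finite $K$, the map $\mathcal N^{\le K}$ is bounded and bilinear on $H^k$, and
\[
\norm{\mathcal N^{\le K}(z,z)}_{H^k}\le C_K\norm z\norm z_{H^k}.
\]
So \eqref{trunc} can be solved locally in $H^k$, and by Gronwall's inequality the $H^k$ norm stays finite as long as the $L^2$ norm does. Hence $z_K\in C([0,\infty),H^k)$. Lemmas \ref{NormLemma} and \ref{ItoLemma}, applied after stopping, show that $\partial^\nu z_K\in\mathcal X$ for $|\nu|\le k$.

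We claim that $\norm{\partial^\nu z_K}_{X_{T_0}}$ is bounded in probability, uniformly in $K$, for $|\nu|\le k$. For $\nu=0$ this is Proposition \ref{Apriori}. Let $|\nu|\ge1$, and assume the claim for lower orders. The process $\zeta=\partial^\nu z_K$ satisfies \eqref{lineq} with $z=z'=z_K$ and
\begin{multline*}
f=S(\cdot)\partial^\nu z_0+\sum_{0<\mu<\nu}\binom\nu\mu\mathcal I\mathcal N^{\le K}(\partial^\mu z_K,\partial^{\nu-\mu}z_K)\\
+\sum_{\mu<\nu}\binom\nu\mu\mathcal JG^{\nu-\mu}(\partial^\mu z_K).
\end{multline*}
Here $\mu<\nu$ means $\mu\le\nu$ and $\mu\ne\nu$. For large $r$, let
\[
\sigma=T_0\wedge\inf\Bigl\{t\colon\sum_{\mu<\nu}\norm{\partial^\mu z_K}_{X_t}\ge r\Bigr\}.
\]
By the induction hypothesis, $\sup_K\mathbb P(\sigma<T_0)\to0$ as $r\to\infty$. Corollary \ref{High} with $N_0=N_*$, together with \eqref{low} and Lemmas \ref{NormLemma} and \ref{ItoLemma}, bounds $\E\norm f_{X_\sigma}^2$ independently of $K$. By Lemma \ref{Lin} the same is true of $\E\norm\zeta_{X_\sigma}^2$. This proves the claim.

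Take a subsequence along which $z_K\to z$ almost surely in $X_{T_0}$. By weak lower semicontinuity of the $H^k$ norm and Fatou's lemma,
\[
\mathbb P\Bigl(\sup_{t\le T_0}\norm{z(t)}_{H^k}>\lambda\Bigr)\le\sup_K\mathbb P\Bigl(\sup_{t\le T_0}\norm{z_K(t)}_{H^k}>\lambda\Bigr).
\]
The right side tends to zero as $\lambda\to\infty$. So $z$ is almost surely bounded in $H^k$ on $[0,T_0]$. Since $H^k$ is an algebra, all integrands in \eqref{mild} are then bounded at the $H^k$ level. The right side of \eqref{mild} is therefore continuous in $H^k$. Finally, $\tau_t$ is strongly continuous on $H^k$, so the same holds for $\psi$. \qed

\subsection{Proof of Corollary \ref{Generic}}

We first check that $\{(w,z_0)\colon T^*(w,z_0)>T\}$ is open in $c^\theta\times H^k$. Let $z$ be an $H^k$ solution on $[0,T]$ for the path $w$, and let $w_l\to w$ uniformly on $[0,T]$. The set $z([0,T])$ is compact in $H^k$, and translations are strongly continuous. Hence the nonlinearity $\mathcal N(z,z)$ formed with $w_l$ converges in $C([0,T],H^k)$ to the one formed with $w$. The local Lipschitz constant of the nonlinearity on $H^k$ does not depend on the path. Openness now follows from Gronwall's inequality. Thus $T^*=\infty$ is a $G_\delta$ condition, both in $w$ and in $z_0$.

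Fix $z_0\in H^k$ and $w_0\in c^\theta$, and choose $\theta<H<1/(d-2)$. Almost surely $B^H\in c^\theta$. By Lemma \ref{Examples} and Theorem \ref{Reg}, almost surely $T^*(w_0+B^H/l,z_0)=\infty$ for all positive integers $l$. This proves density, and so the first assertion. For the second, intersect the resulting sets of paths over a countable dense set of data. \qed

\section{The modified Bourgain norm}\label{Norm}

It remains to prove Lemma \ref{NormLemma}. Write $\tilde z(t)=S(-t)z(t)$ for $t\ge0$, and $\tilde z(t)=0$ for $t<0$. Then $S(-t)z^h(t)=\tilde z(t-h)$, so
\[
a_j(z)=2^{j/2}\norm{\tilde z-\tilde z(\cdot-2^{-j})}_{L^2L^2}.
\]

(a) For a free wave the increment vanishes when $t\ge2^{-j}$, so $a_j(S(\cdot)f)\le\norm f$. A delay shifts $\tilde z$ to the right, which cannot increase any term in \eqref{X}. The last bound is the inequality $a_j(z)\le(1+j)\norm z_{X_T}$.

(b) For the free continuation, $\tilde z$ is constant after time $T$. The increment therefore vanishes for $t\ge T+2^{-j}$. On $[T,T+2^{-j}]$ its norm is at most $2|z|_T$. Thus $a_j^2$ increases by at most $4|z|_T^2$, and the supremum is unchanged.

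(c) Let $g=\tilde z-\tilde z(\cdot-h)$ on $[0,T]$ and $g=0$ elsewhere. Below, $\norm\cdot_2$ is the norm of $L^2(\R,L^2)$, so $\norm g_2=h^{1/2}a_j(z)$. Define
\[
\Gamma(s)=\frac1h\int_s^{s+h}g(t)\,dt\quad(s\in\R),\qquad y_j(s)=S(s)\Gamma(s)\quad(0\le s\le T).
\]
With $F$ extended by zero to $s<0$, we have
\[
S(-t)\bigl(\mathcal IF-(\mathcal IF)^h\bigr)(t)=\int_{t-h}^tS(-s)F(s)\,ds.
\]
The identity in (c) then follows from Fubini's theorem. Clearly $|y_j|_T\le2|z|_T$, and the Cauchy-Schwarz inequality gives $|y_j|_T\le a_j(z)$.

Next, $\norm\Gamma_2\le\norm g_2$ and $\norm{\Gamma'}_2\le2h^{-1}\norm g_2$. Hence, for every $h'>0$,
\[
\norm{\Gamma-\Gamma(\cdot-h')}_2\le2\min(1,h'/h)\norm g_2\le2(h')^{1/2}a_j(z).
\]
Replacing $\Gamma$ by zero for $s<0$ affects the increment, for $s\ge0$, only on $[0,h']$. There the new increment has norm at most $a_j(z)$. Therefore $a_i(y_j)\le3a_j(z)$ for all $i$, and $\norm{y_j}_{X_T}\lesssim a_j(z)$.

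(d) Denote the supremum by $\Sigma$. The bound $\Sigma\le\norm F_{L^1L^2}$ is immediate. Applying (c) with $z=\mathcal IF$ gives $a_j(\mathcal IF)^2\lesssim\Sigma\,a_j(\mathcal IF)$, so $a_j(\mathcal IF)\lesssim\Sigma$ for all $j$. For $t\le T$ and $\norm f=1$, the function $y(s)=\mathbf 1_{[0,t]}(s)S(s-t)f$ has $a_i(y)\le\sqrt2$ for all $i$, and hence $\norm y_{X_T}\lesssim1$. Since $\int_0^T\langle F,y\rangle\,ds=\langle\mathcal IF(t),f\rangle$, we also get $|\mathcal IF|_T\lesssim\Sigma$. \qed

\end{document}
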